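\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Variation formulas for Paneitz operator near $S^{3}$]{A short proof of the variation formulas for Paneitz operator near $S^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Yang showed that the standard three sphere is a critical point for the value at the pole of the Green's function of Paneitz operator. They computed the second variation, proved that it is nonpositive and found its null directions. We give a short self-contained proof of these results, in which the curvature is differentiated only once in the parameter, and only at the flat metric. The variation formulas for their invariant $\nu$ then follow from the implicit function theorem.
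\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In dimension three the Green's function of the Paneitz operator (\cite{Br,P}) is continuous across its pole. The sign of its value there enters the study of the $Q$ curvature equation and the associated Sobolev inequality (\cite{HY1,HY2}). On the standard sphere this value is zero, and Hang and Yang \cite{HY4} determined its behavior to second order under an arbitrary perturbation of the metric. The aim of this note is to prove their result without expanding the Paneitz operator.

Let $(M,g)$ be a Riemannian three manifold with Ricci tensor $Rc$ and scalar curvature $R$. Put $J=\frac14R$ and let $A=Rc-Jg$ be the Schouten tensor. The $Q$ curvature and the Paneitz operator are
\begin{align}
Q&=-\Delta J-2|A|^{2}+\frac32J^{2},\label{eq1.1}\\
P\varphi&=\Delta^{2}\varphi+\dv\left(4A(\nabla\varphi,e_{i})e_{i}-J\nabla\varphi\right)-\frac12Q\varphi,\label{eq1.2}
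\end{align}
where $\{e_i\}$ is a local orthonormal frame. If $\rho$ is smooth and positive, then
\begin{equation}
P_{\rho^{-4}g}\varphi=\rho^{7}P_{g}(\rho\varphi).\label{eq1.3}
\end{equation}
When $M$ is closed, $P$ corresponds to the bounded symmetric form
\begin{equation}
E_g(u,v)=\int_{M}\Big(\Delta u\Delta v-4A(\nabla u,\nabla v)+J\nabla u\cdot\nabla v-\frac12Quv\Big)d\mu\label{eq1.4}
\end{equation}
on $H^{2}(M)$, and we abbreviate $E_g(u,u)$ to $E_g(u)$. Suppose $\ker P=0$. Since $H^{2}(M)\subset C(M)$, the Green's function $G_{g}(p,\cdot)$ belongs to $H^{2}(M)$. It is characterized by
\begin{equation}
E_g(G_{g}(p,\cdot),\varphi)=\varphi(p)\quad\text{for all }\varphi\in H^{2}(M),\label{eq1.5}
\end{equation}
and (\ref{eq1.3}) gives
\begin{equation}
G_{\rho^{-4}g}(p,p)=\rho(p)^{-2}G_{g}(p,p).\label{eq1.6}
\end{equation}

From now on $g$ is the standard metric on $S^{3}$ and $h$ is an arbitrary smooth symmetric $(0,2)$ tensor on $S^3$. Stereographic projection from the north pole $N$ identifies $S^{3}\setminus\{N\}$ with $\R^{3}$, and
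\begin{equation}
g=\tau^{-4}|dx|^{2},\qquad\tau=\sqrt{\frac{|x|^{2}+1}{2}}.\label{eq1.7}
\end{equation}
The four statements in this section are due to Hang and Yang \cite{HY4}.

\begin{proposition}\label{prop1.1}
At every point $p\in S^{3}$ we have $\partial_{t}|_{t=0}G_{g+th}(p,p)=0$.
\end{proposition}

The main theorem identifies the next term.

\begin{theorem}\label{thm1.1}
With $\theta=\tau^{4}h$, we have
\begin{equation}
\begin{split}
\partial_{t}^{2}\big|_{t=0}G_{g+th}(N,N)
=-\frac{1}{64\pi^{2}}\int_{\R^{3}}\Big(&\sum_{ij}\big(\theta_{ikjk}+\theta_{jkik}-(\tr\theta)_{ij}-\Delta\theta_{ij}\big)^{2}\\
&-\frac32\big(\theta_{ijij}-\Delta\tr\theta\big)^{2}\Big)dx.
\end{split}\label{eq1.8}
\end{equation}
In this formula $\theta_{ijkl}=\partial_{l}\partial_{k}\theta_{ij}$, and the trace and the Laplacian are Euclidean.
\end{theorem}

The sign and the null space of this quadratic form are as follows.

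\begin{proposition}\label{prop1.2}
At every point $p\in S^{3}$ we have $\partial_{t}^{2}|_{t=0}G_{g+th}(p,p)\leq0$. Equality holds exactly when $h=L_{X}g+fg$ with $X$ a smooth vector field and $f$ a smooth function on $S^{3}$.
\end{proposition}

The same quadratic form governs the constrained eigenvalue
\begin{equation}
\nu(\widetilde g,p)=\inf\left\{\frac{E_{\widetilde g}(u)}{\int_{S^3}u^{2}d\mu_{\widetilde g}}:u\in H^{2}(S^3)\setminus\{0\},\ u(p)=0\right\}\label{eq1.9}
\end{equation}
of a metric $\widetilde g$, which was introduced in \cite{HY4}.

\begin{theorem}\label{thm1.2}
For every $p\in S^{3}$, the function $t\mapsto\nu(g+th,p)$ is smooth near $0$. It vanishes at $0$ together with its first derivative, and
\begin{equation}
\partial_{t}^{2}\big|_{t=0}\nu(g+th,p)=-16\,\partial_{t}^{2}\big|_{t=0}G_{g+th}(p,p).\label{eq1.10}
\end{equation}
Consequently this second derivative is nonnegative, and it is zero exactly for the tensors $L_Xg+fg$ of Proposition \ref{prop1.2}.
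\end{theorem}

The proof of Theorem \ref{thm1.1} in \cite{HY4} uses the first order expansion of $P$, the second order expansion of $Q$ and an integral formula for the first variation of the Green's function off the diagonal. Our argument needs none of these. Write $E_{t}=E_{g+th}$ and $G_{t}=G_{g+th}(N,\cdot)$. Because $G_{0}(N)=0$, it follows from (\ref{eq1.5}) that
\begin{equation}
G_{t}(N)=E_{t}(G_{t}-G_{0})-E_{t}(G_{0}).\label{eq1.11}
\end{equation}
The last term is a multiple of the total $Q$ curvature of $|dx|^{2}+t\theta$. We integrate before expanding in $t$, so $\Delta J$ drops out and what remains is already quadratic in the curvature. The other term is found from the fact that a harmonic function in $L^{2}(\R^{3})$ is zero. The same step produces a function that completes the square in (\ref{eq1.8}), and the null directions then come from the Poincar\'e lemma. This replaces the normalization of $h$ at $N$, the Fourier analysis and the transverse traceless decomposition by which \cite{HY4} obtains Proposition \ref{prop1.2}.

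Several ingredients are borrowed. The use of (\ref{eq1.3}) to move the calculation to $\R^{3}$, and the flow argument for the easy half of the equality case, are from \cite{HY4}. Lemmas \ref{lem2.1} and \ref{lem2.2} are essentially in \cite{HY1}; we include their proofs. Identity (\ref{eq1.11}) is a standard variational device, and a version for the mass of second order operators is developed by Hermann and Humbert \cite{HH}. The way we complete the square is the flat, linearized case of the proof of the almost-Schur lemma by De Lellis and Topping \cite{DT}. The first half of the proof of Lemma \ref{lem3.1} is the classical argument for the Saint-Venant compatibility condition (see \cite{KL} for references).

Apart from \cite{HY4}, the closest earlier result is the identity
\begin{equation}
P\big(G_{L,p}^{-1}\big)=-256\pi^{2}\delta_{p}+G_{L,p}^{-1}\big|Rc_{G_{L,p}^{4}\widetilde g}\big|_{\widetilde g}^{2}\label{eq1.12}
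\end{equation}
of \cite{HY3}, which is related to the calculation in \cite{HR}. Here $\widetilde g$ has positive Yamabe invariant and $G_{L,p}$ is the Green's function of its conformal Laplacian. The square in (\ref{eq3.1}) below is an infinitesimal counterpart of the last term in (\ref{eq1.12}). A proof through (\ref{eq1.12}) would rest on the expansion of $G_{L,p}$ in conformal normal coordinates, and would still need control of that term near the pole as the metric varies, as well as an argument for the null directions. We use neither (\ref{eq1.12}) nor the conformal Laplacian. In higher dimensions, Gong, Kim and Wei \cite{GKW1,GKW2} have recently studied variations of the mass of the Green's function at the round sphere in connection with the constant $Q_{2N}$ curvature problem. There too the scalar contributions cancel after inversion and leave a quadratic form of one sign.

Section \ref{sec2} collects a few elementary facts about the stereographic projection. Section \ref{sec3} contains the proofs of Proposition \ref{prop1.1}, Theorem \ref{thm1.1} and Proposition \ref{prop1.2}, and section \ref{sec4} that of Theorem \ref{thm1.2}. After a rotation we may always take $p=N$.

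\section{Some preliminaries}\label{sec2}

Near $N$ we use the coordinate $y=x/|x|^{2}$. Let
\begin{equation*}
H_{N}=\{u\in H^{2}(S^{3}):u(N)=0\}.
\end{equation*}
Fix $\chi\in C_{c}^{\infty}(B_{2})$ with $\chi=1$ on $B_{1}$, and put $\chi_{r}(x)=\chi(x/r)$ for $r\geq1$.

\begin{lemma}\label{lem2.1}
$C_{c}^{\infty}(\R^{3})$ is dense in $H_{N}$. Moreover $\tau^{-1}\in H_{N}$, and $\chi_{r}\tau^{-1}\to\tau^{-1}$ in $H^{2}(S^{3})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ be either $\tau^{-1}=\sqrt2\,|y|(1+|y|^{2})^{-1/2}$ or a smooth function on $S^3$ vanishing at $N$. Then $|\partial_{y}^{\alpha}u|\leq C|y|^{1-|\alpha|}$ for $|\alpha|\leq2$ and $0<|y|\leq1$. The function $(1-\chi_{r})u$ is supported in $\{|y|\leq1/r\}$, and its $y$ derivatives of order at most two are bounded by $C|y|^{-1}$, with $C$ independent of $r$. Hence $\|(1-\chi_{r})u\|_{H^{2}}^{2}\leq C/r$. Finally, smooth functions vanishing at $N$ are dense in $H_{N}$, because evaluation at $N$ is continuous on $H^{2}(S^{3})$.
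\end{proof}

Let $\widetilde g$ be any metric on $S^{3}$ and let $\widehat g=\tau^{4}\widetilde g$ on $\R^{3}$. By (\ref{eq1.3}) and $d\mu_{\widetilde g}=\tau^{-6}d\mu_{\widehat g}$,
\begin{equation}
E_{\widetilde g}(u,\tau^{-1}\psi)=\int_{\R^{3}}\tau u\cdot P_{\widehat g}\psi\,d\mu_{\widehat g}
\quad\text{for }u\in H^{2}(S^{3}),\ \psi\in C_{c}^{\infty}(\R^{3}).\label{eq2.1}
\end{equation}
For $\widetilde g=g$ the right side is $\int_{\R^3}\tau u\cdot\Delta^{2}\psi\,dx$.

\begin{lemma}\label{lem2.2}
If $u\in H_{N}$, then the Euclidean Hessian $D^{2}(\tau u)$ is a limit in $L^{2}(\R^{3})$ of Hessians of functions in $C_{c}^{\infty}(\R^{3})$, and
\begin{equation}
E_{g}(u)=\int_{\R^{3}}(\Delta(\tau u))^{2}dx=\int_{\R^{3}}|D^{2}(\tau u)|^{2}dx.\label{eq2.2}
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_{c}^{\infty}(\R^{3})$ this follows from (\ref{eq2.1}) by integration by parts. In general take $u_{i}\in C_{c}^{\infty}(\R^{3})$ converging to $u$ in $H^{2}(S^{3})$. By (\ref{eq2.2}) for $u_{i}-u_{j}$, the sequence $D^{2}(\tau u_{i})$ is Cauchy in $L^{2}(\R^{3})$. Its limit is $D^{2}(\tau u)$, since $\tau u_{i}\to\tau u$ locally uniformly.
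\end{proof}

We also recall the Green's function of the standard metric. The operator $P_{g}=(\Delta-\frac34)(\Delta+\frac54)$ is an isomorphism from $H^{2}(S^3)$ to its dual, since the eigenvalues of $-\Delta$ on $S^3$ are $0,3,8,\dots$. By (\ref{eq2.1}) and Lemma \ref{lem2.1}, $E_{g}(\tau^{-1},\cdot)$ vanishes on $H_{N}$, while $E_{g}(\tau^{-1},1)=-\frac{15}{16}\int_{\R^{3}}\tau^{-7}dx=-4\sqrt2\,\pi$. Therefore $G_{0}=G_{g}(N,\cdot)$ is given by
\begin{equation}
G_{0}=-c\,\tau^{-1},\qquad c=\frac{1}{4\sqrt2\,\pi}.\label{eq2.3}
\end{equation}
In particular $G_0(N)=0$, and by symmetry $G_{g}(p,p)=0$ for all $p$.

For a symmetric tensor $\theta$ on an open subset of $\R^{3}$, write $A'(\theta)=\partial_{t}|_{t=0}A_{|dx|^{2}+t\theta}$, and define $J'(\theta)$, $Rc'(\theta)$, $R'(\theta)$ in the same way. The usual linearization at the flat metric reads
\begin{equation}
2Rc'(\theta)_{ij}=\theta_{ikjk}+\theta_{jkik}-(\tr\theta)_{ij}-\Delta\theta_{ij},\qquad
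R'(\theta)=\theta_{ijij}-\Delta\tr\theta.\label{eq2.4}
\end{equation}
It gives the linearized Bianchi identity
\begin{equation}
\dv A'(\theta)=dJ'(\theta)\label{eq2.5}
\end{equation}
and, for any vector field $X$ and function $\phi$,
\begin{equation}
A'(L_{X}|dx|^{2})=0,\qquad A'(2\phi|dx|^{2})=-D^{2}\phi.\label{eq2.6}
\end{equation}

\section{First and second variation of the value at the pole}\label{sec3}

We allow an arbitrary path of metrics, which will be convenient in the equality case.

\begin{theorem}\label{thm3.1}
Let $g_{t}$ be a smooth family of metrics on $S^{3}$ with $g_{0}=g$ and $\partial_{t}|_{t=0}g_{t}=h$. Put $\theta=\tau^{4}h$, $A'=A'(\theta)$ and $J'=J'(\theta)$. Then $G_{g_{t}}(N,N)$ is smooth in $t$ near $0$, its first derivative at $0$ vanishes, and there is a function $w\in C^{\infty}(\R^{3})$ such that
\begin{equation}
\begin{split}
\partial_{t}^{2}\big|_{t=0}G_{g_{t}}(N,N)&=-\frac{1}{16\pi^{2}}\int_{\R^{3}}\big(|A'|^{2}-(J')^{2}\big)dx\\
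&=-\frac{1}{16\pi^{2}}\int_{\R^{3}}|A'-D^{2}w|^{2}dx.
\end{split}\label{eq3.1}
\end{equation}
\end{theorem}

This contains Proposition \ref{prop1.1}. It also gives Theorem \ref{thm1.1}, in view of (\ref{eq2.4}) and the pointwise identity
\begin{equation*}
|A'|^{2}-(J')^{2}=\frac14\Big(|2Rc'(\theta)|^{2}-\frac32R'(\theta)^{2}\Big).
\end{equation*}

\begin{proof}
By (\ref{eq1.4}), $E_{t}=E_{g_{t}}$ is a smooth family of bounded operators from $H^{2}(S^{3})$ to its dual, and $E_{0}$ is invertible. Hence for small $t$ the function $G_{t}=G_{g_{t}}(N,\cdot)$ exists and depends smoothly on $t$ in $H^{2}(S^{3})$. Let $v=\partial_{t}|_{t=0}G_{t}$. Since $E_t(G_t)=G_t(N)$ and $E_t(G_t,G_0)=G_0(N)=0$, we have
\begin{equation}
G_{t}(N)=E_{t}(G_{t}-G_{0})-E_{t}(G_{0})=t^{2}E_{0}(v)-E_{t}(G_{0})+O(t^{3}).\label{eq3.2}
\end{equation}

Let $\widehat g_{t}=\tau^{4}g_{t}$, and mark the quantities of this metric with a hat. We put $u=G_{0}=-c\tau^{-1}$ in (\ref{eq2.1}) and use the symmetry of $\widehat P_t$ and $\widehat P_{t}1=-\frac12\widehat Q_{t}$. By (\ref{eq1.1}), the result is
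\begin{equation}
E_{t}(G_{0},\tau^{-1}\psi)=-c\int_{\R^{3}}\Big[\frac12\widehat J_{t}\,\widehat\Delta_{t}\psi+\Big(|\widehat A_{t}|_{\widehat g_t}^{2}-\frac34\widehat J_{t}^{\,2}\Big)\psi\Big]d\widehat\mu_{t}\label{eq3.3}
\end{equation}
for all $\psi\in C_{c}^{\infty}(\R^{3})$. Both terms in (\ref{eq3.2}) will be read from this formula.

First we find $E_{t}(G_{0})$. For $|x|\geq1$,
\begin{equation*}
\tau^{2}\frac{\partial y_{a}}{\partial x_{i}}=\frac{1+|y|^{2}}{2}\Big(\delta_{ai}-\frac{2x_{a}x_{i}}{|x|^{2}}\Big).
\end{equation*}
So in this region each $x$ component of $t^{-1}\tau^{4}(g_{t}-g)$ is a finite sum of smooth functions of $(t,y)$ multiplied by smooth homogeneous functions of $x$ of degree zero. It follows that on $\R^3$
\begin{equation*}
\big|\partial_x^{\alpha}\big((\widehat g_{t})_{ij}-\delta_{ij}\big)\big|\leq C|t|(1+|x|)^{-|\alpha|}\quad\text{for }|\alpha|\leq2.
\end{equation*}
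Thus for small $t$ the metric $\widehat g_{t}$ is uniformly equivalent to $|dx|^{2}$, and
\begin{equation}
|\widehat A_{t}|+|\widehat J_{t}|\leq C|t|(1+|x|)^{-2},\qquad|\widehat\Delta_{t}\chi_{r}|\leq Cr^{-2}.\label{eq3.4}
\end{equation}
In particular $A'$ and $J'$ belong to $L^{2}(\R^{3})$. Take $\psi=-c\chi_{r}$ in (\ref{eq3.3}) and let $r\to\infty$. The left side tends to $E_{t}(G_{0})$ by Lemma \ref{lem2.1}. The term $\widehat J_{t}\widehat\Delta_{t}\chi_{r}$ is supported in $\{r\leq|x|\leq2r\}$, so its integral is $O(r^{-1})$. Hence
\begin{equation}
\begin{split}
E_{t}(G_{0})&=c^{2}\int_{\R^{3}}\Big(|\widehat A_{t}|_{\widehat g_t}^{2}-\frac34\widehat J_{t}^{\,2}\Big)d\widehat\mu_{t}\\
&=c^{2}t^{2}\int_{\R^{3}}\Big(|A'|^{2}-\frac34(J')^{2}\Big)dx+o(t^{2}).
\end{split}\label{eq3.5}
\end{equation}
The second equality holds by (\ref{eq3.4}) and dominated convergence, because $\widehat A_{t}/t\to A'$ and $\widehat J_{t}/t\to J'$ pointwise. Now (\ref{eq3.2}) shows $G_{t}(N)=O(t^{2})$. So the first variation $v(N)$ vanishes, that is, $v\in H_{N}$.

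Next we find $E_{0}(v)$. Let $w=2c^{-1}\tau v$. For $\psi\in C_{c}^{\infty}(\R^{3})$ we have $E_{t}(G_{t},\tau^{-1}\psi)=0$. Differentiating at $t=0$ and using (\ref{eq2.1}) and (\ref{eq3.3}), we get
\begin{equation*}
0=E_{0}(v,\tau^{-1}\psi)+\partial_{t}\big|_{t=0}E_{t}(G_{0},\tau^{-1}\psi)=\frac c2\int_{\R^{3}}(\Delta w-J')\Delta\psi\,dx.
\end{equation*}
Thus $\Delta w-J'$ is harmonic. It lies in $L^{2}(\R^{3})$ by Lemma \ref{lem2.2}, and therefore
\begin{equation}
\Delta w=J'.\label{eq3.6}
\end{equation}
In particular $w$ is smooth, and (\ref{eq2.2}) gives $E_{0}(v)=\frac{c^{2}}{4}\int_{\R^{3}}(J')^{2}dx$. Inserting this and (\ref{eq3.5}) into (\ref{eq3.2}) yields
\begin{equation*}
G_{t}(N)=-c^{2}t^{2}\int_{\R^{3}}\big(|A'|^{2}-(J')^{2}\big)dx+o(t^{2}).
\end{equation*}
Since $2c^{2}=\frac{1}{16\pi^{2}}$, this is the first equality in (\ref{eq3.1}).

Finally, (\ref{eq2.5}) implies $\int\langle A',D^{2}\psi\rangle dx=\int J'\Delta\psi\,dx$ for $\psi\in C_{c}^{\infty}(\R^{3})$, and by Lemma \ref{lem2.2} the same holds for $\psi=w$. Together with (\ref{eq3.6}) and (\ref{eq2.2}) this gives
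\begin{equation*}
\int_{\R^{3}}\langle A',D^{2}w\rangle dx=\int_{\R^{3}}(J')^{2}dx=\int_{\R^{3}}|D^{2}w|^{2}dx.
\end{equation*}
Expanding $|A'-D^{2}w|^{2}$ we obtain the second equality in (\ref{eq3.1}).
\end{proof}

It remains to understand when the square vanishes. No condition at infinity is needed for this.

\begin{lemma}\label{lem3.1}
Let $\theta=\tau^{4}h$. If $A'(\theta)=D^{2}w$ for some $w\in C^{\infty}(\R^{3})$, then $h=L_{X}g+fg$ with $X$ and $f$ smooth on $S^{3}$.
\end{lemma}

\begin{proof}
Let $\sigma=\theta+2w|dx|^{2}$. By (\ref{eq2.6}), $A'(\sigma)=0$. In dimension three the Riemann tensor is the Kulkarni--Nomizu product of $A$ with the metric, so its linearization in the direction $\sigma$ vanishes too. This means that
\begin{equation*}
\partial_{l}\Gamma_{ij}^{k}=\partial_{i}\Gamma_{lj}^{k},\quad\text{where }\Gamma_{ij}^{k}=\frac12(\partial_{i}\sigma_{jk}+\partial_{j}\sigma_{ik}-\partial_{k}\sigma_{ij}).
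\end{equation*}
Since $\Gamma_{ij}^{k}=\Gamma_{ji}^{k}$, two applications of the Poincar\'e lemma give $X_{k}\in C^{\infty}(\R^{3})$ with $\partial_{i}\partial_{j}X_{k}=\Gamma_{ij}^{k}$. Then $\partial_{i}(\partial_{j}X_{k}+\partial_{k}X_{j})=\partial_{i}\sigma_{jk}$, and after adding a linear vector field to $X=X_k\partial_k$ we have $L_{X}|dx|^{2}=\sigma$. As $|dx|^{2}=\tau^{4}g$, it follows that $h=L_{X}g+fg$ on $S^{3}\setminus\{N\}$ for some function $f$.

We claim that $X$ extends smoothly across $N$. Observe that a smooth function on a punctured ball of $\R^3$ extends smoothly if its differential does. Indeed the extended differential is closed, hence exact, and the punctured ball is connected. Applying this twice, a function extends smoothly if its Hessian does.

In the coordinate $y$ we have $|dy|^{2}=\rho^{4}g$ with $\rho$ smooth and positive near $y=0$. So on a punctured ball
\begin{equation*}
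s:=L_{X}|dy|^{2}=\rho^{4}h+2\phi|dy|^{2}
\end{equation*}
for some function $\phi$, smooth for $y\neq0$. By (\ref{eq2.6}), now for the flat metric $|dy|^{2}$, we have $D^{2}\phi=A'(\rho^{4}h)$. The right side is smooth across $y=0$. Hence $\phi$ extends smoothly, and so does $s$. The components of $X$ in this coordinate satisfy
\begin{equation*}
2\partial_{i}\partial_{j}X_{k}=\partial_{i}s_{jk}+\partial_{j}s_{ik}-\partial_{k}s_{ij},
\end{equation*}
which proves the claim. Then $f=\frac13\tr_{g}(h-L_{X}g)$ is smooth on $S^{3}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.2}]
By (\ref{eq3.1}) the second variation is nonpositive. If it is zero, then $A'(\theta)=D^{2}w$ and Lemma \ref{lem3.1} applies. Conversely, let $h=L_{X}g+fg$ and let $\Phi_{t}$ be the flow of $X$. The path $g_{t}=e^{tf}\Phi_{t}^{\ast}g$ has derivative $h$ at $t=0$, and by (\ref{eq1.6})
\begin{equation*}
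G_{g_{t}}(N,N)=e^{tf(N)/2}G_{g}(\Phi_{t}(N),\Phi_{t}(N))=0.
\end{equation*}
The first integral in (\ref{eq3.1}) depends only on $h$, so the second variation along $g+th$ is also zero.
\end{proof}

\section{First and second variation of the invariant $\nu$}\label{sec4}

We use the classical observation, familiar from the Weinstein--Aronszajn method, that an eigenvalue under one linear constraint is a zero of a matrix element of the resolvent.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $E_{t}$ and $\mu_{t}$ be the form and the measure of $g+th$, and let $\nu_{t}=\nu(g+th,N)$. Since $E_{0}$ is invertible, for $(t,\lambda)$ near $(0,0)$ there is a unique $G_{t,\lambda}\in H^{2}(S^{3})$, depending smoothly on $(t,\lambda)$, such that
\begin{equation}
E_{t}(G_{t,\lambda},\varphi)-\lambda\int_{S^{3}}G_{t,\lambda}\varphi\,d\mu_{t}=\varphi(N)\quad\text{for all }\varphi\in H^{2}(S^{3}).\label{eq4.1}
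\end{equation}
Put $F(t,\lambda)=G_{t,\lambda}(N)$, so that $F(t,0)=G_{g+th}(N,N)$. Taking $t=0$ and $\varphi=G_{0}$ in (\ref{eq4.1}) gives $F(0,\lambda)=\lambda\int_{S^{3}}G_{0,\lambda}G_{0}\,d\mu_0$. Hence
\begin{equation}
F(0,0)=0,\qquad\partial_{\lambda}F(0,0)=\int_{S^{3}}G_{0}^{2}\,d\mu_0=c^{2}\int_{\R^{3}}\tau^{-8}dx=\frac1{16}.\label{eq4.2}
\end{equation}

By G\aa rding's inequality, which is uniform for small $t$, and the compactness of $H^{2}\subset L^{2}$, the infimum $\nu_{t}$ is attained at some $u_{t}\in H_{N}$ with $\int_{S^3}u_{t}^{2}d\mu_{t}=1$. The test function $G_{0}$ and (\ref{eq3.5}) give $\nu_{t}\leq Ct^{2}$, so $u_{t}$ is bounded in $H^{2}(S^3)$. By (\ref{eq2.2}),
\begin{equation*}
\nu_{t}=E_{t}(u_{t})\geq E_{0}(u_{t})-C|t|\geq-C|t|.
\end{equation*}
Thus $\nu_{t}\to\nu_0=0$ as $t\to0$.

Because $u_t$ is a minimizer, the functional $\varphi\mapsto E_{t}(u_{t},\varphi)-\nu_{t}\int_{S^3}u_{t}\varphi\,d\mu_{t}$ vanishes on $H_{N}$, so it is a multiple of evaluation at $N$. By uniqueness in (\ref{eq4.1}), $u_{t}$ is a nonzero multiple of $G_{t,\nu_{t}}$ for small $t$. Since $u_{t}(N)=0$, we conclude
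\begin{equation}
F(t,\nu_{t})=0.\label{eq4.3}
\end{equation}
By (\ref{eq4.2}) and the implicit function theorem, $\nu_{t}$ is smooth near $t=0$. Proposition \ref{prop1.1} says $\partial_{t}F(0,0)=0$, so differentiating (\ref{eq4.3}) once gives $\partial_{t}|_{t=0}\nu_{t}=0$. Differentiating twice then gives
\begin{equation*}
\partial_{t}^{2}F(0,0)+\frac1{16}\,\partial_{t}^{2}\big|_{t=0}\nu_{t}=0,
\end{equation*}
which is (\ref{eq1.10}). The last assertion follows from Proposition \ref{prop1.2}.
\end{proof}

\begin{thebibliography}{GKW2}

\bibitem[Br]{Br} T. Branson. Differential operators canonically associated to a conformal structure. \textit{Math. Scand.} \textbf{57} (1985), 293--345.

\bibitem[DT]{DT} C. De Lellis and P. M. Topping. Almost-Schur lemma. \textit{Calc. Var. Partial Differential Equations} \textbf{43} (2012), 347--354. arXiv:1003.3527.

\bibitem[GKW1]{GKW1} L. Gong, S. Kim and J. Wei. Noncompactness for the constant $Q_{2N}$-curvature problem. Preprint (2026), arXiv:2610.07992.

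\bibitem[GKW2]{GKW2} L. Gong, S. Kim and J. Wei. An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem. Preprint (2026), arXiv:2611.06551.

\bibitem[HY1]{HY1} F. B. Hang and P. C. Yang. The Sobolev inequality for Paneitz operator on three manifolds. \textit{Calc. Var. Partial Differential Equations} \textbf{21} (2004), 57--83.

\bibitem[HY2]{HY2} F. B. Hang and P. C. Yang. $Q$ curvature on a class of 3-manifolds. \textit{Comm. Pure Appl. Math.} \textbf{69} (2016), 734--744.

\bibitem[HY3]{HY3} F. B. Hang and P. C. Yang. Sign of Green's function of Paneitz operators and the $Q$ curvature. \textit{Int. Math. Res. Not.} (2015), no. 19, 9775--9791. arXiv:1411.3924.

\bibitem[HY4]{HY4} F. B. Hang and P. C. Yang. Paneitz operator for metrics near $S^{3}$. arXiv:1504.02032 (2015).

\bibitem[HH]{HH} A. Hermann and E. Humbert. About the mass of certain second order elliptic operators. \textit{Adv. Math.} \textbf{294} (2016), 596--633. arXiv:1401.1614.

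\bibitem[HR]{HR} E. Humbert and S. Raulot. Positive mass theorem for the Paneitz--Branson operator. \textit{Calc. Var. Partial Differential Equations} \textbf{36} (2009), 525--531. arXiv:0807.2432.

\bibitem[KL]{KL} R. Kupferman and R. Leder. On Saint-Venant compatibility and stress potentials in manifolds with boundary and constant sectional curvature. arXiv:2104.05794 (2021).

\bibitem[P]{P} S. Paneitz. A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds (summary). \textit{SIGMA} \textbf{4} (2008), Paper 036.

\end{thebibliography}

\end{document}
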